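\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FW}{\mathrm{FWER}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\begin{frontmatter}
\title{Sharp thresholds for multiple testing in Freedman--Lane permutation inference for the general linear model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General linear models for images are routinely tested by permuting residuals according to Freedman and Lane and taking the maximum statistic over the voxels. With nuisance regressors this procedure is not exact. We determine how large the image may be before it loses control of the family-wise error rate. Suppose there are $s$ subjects, $k$ nuisance regressors and $n$ voxels. We prove a finite-sample bound for exchangeable errors with arbitrary spatial dependence and an arbitrary nuisance design. Under mild regularity conditions, it gives strong asymptotic control whenever $k\log n=o(s)$. This threshold is sharp: if $k\log n/s\to\infty$, however slowly, the error rate can tend to one for independent bounded errors. For Gaussian errors and a balanced regressor of interest, the threshold moves to $\sqrt k\log n\asymp s$. Below it there is control for every spatial covariance. Above it, white noise produces a false discovery with probability tending to one. For fixed $k$ we find the limiting error rate at the threshold, and it exceeds the nominal level.
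\end{abstract}
\end{frontmatter}

\section{Introduction}

In neuroimaging, a general linear model (GLM) is fitted at each of a very large number of voxels, and the resulting tests must be corrected for multiplicity. A standard correction compares each $F$-statistic with the permutation distribution of the maximum over the image (Westfall and Young, 1993). If the intercept is the only nuisance regressor, this $F$-max procedure controls the family-wise error rate (FWER) exactly, however many voxels there are.

Most studies also adjust for covariates such as age, site or head motion. The observations are then not exchangeable, and the usual remedy is to permute the residuals of the reduced model (Freedman and Lane, 1983; Winkler et al., 2014). Mrkvi\v cka et al.\ (2019) use this scheme both for $F$-max and for their new rank-based corrections. They conclude from experiments that it keeps the level approximately. Their data example has 28 subjects and 175\,493 voxels.

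The available theory does not describe such a situation. The justification of residual permutation concerns a single response (Freedman and Lane, 1983; Anderson and Robinson, 2001; DiCiccio and Romano, 2017). Davenport et al.\ (2022) prove the validity of the related residual bootstrap for a fixed set of voxels. High-dimensional bootstrap theory allows $n$ to grow with the sample size $s$, but for maxima of means with arbitrary covariance the bounds of Chernozhukov et al.\ (2022) require $\log n=o(s^{1/5})$, or $\log n=o(s^{1/3})$ for symmetric data. There are also regression tests with finite-sample guarantees (Lei and Bickel, 2021; Guan, 2024; Wen et al., 2025). These are different procedures, and their guarantees do not transfer to the Freedman--Lane scheme.

This paper finds the range of validity of the Freedman--Lane $F$-max procedure itself. Let $k$ be the number of nuisance regressors besides the intercept, and let $b^2$ be the largest leverage of the regressors of interest. For sub-Gaussian errors with any dependence between the voxels, we show that
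\[
\FW\le\alpha+C\Big\{\Big(\frac{k\log n}{s}\Big)^{1/4}+b\sqrt{\log n}+\frac1n\Big\}.
\]
The error distribution may change across the image, and nothing is assumed about the nuisance design. For balanced regressors of interest, exchangeability and one non-degeneracy condition suffice (Section 3). The condition $k\log n=o(s)$ cannot be improved (Section 4). For Gaussian errors we locate a second sharp threshold, $\sqrt k\log n\asymp s$ (Section 5). To our knowledge, these are the first results on the validity or failure of the procedure when $n$ grows with $s$.

A central limit theorem is not available over this whole range. We instead compare the procedure with the exact test that permutes the unobserved errors. Chernozhukov et al.\ (2022) used a comparison of this kind for the Rademacher bootstrap, together with an anti-concentration inequality of O'Donnell et al.\ (2022). Two new ingredients lead to the sharp rate. The comparison is made only at the voxel attaining the maximum, so no union bound enters it. We also prove an anti-concentration inequality for maxima of self-normalized permutation statistics. It combines the exchangeable-pair technique for a single statistic (Chen and Fang, 2015) with convexity of the maximum. For its Gaussian counterparts, see Nazarov (2003), Chernozhukov et al.\ (2015) and arXiv:2612.24214, where convexity is used in a similar way.

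\subsection{Introductory example}

Take one balanced regressor of interest, $k$ nuisance regressors of small leverage, and independent standard normal noise. Let $\log n/s\to\ell>0$. Theorem \ref{thm:gfail} shows that, with many permutations, the FWER converges to $1-e^{-\lambda_*}$, where
\begin{equation}\label{eq:limit}
\E e^{-\lambda_*\Lambda}=1-\alpha,\qquad
\Lambda=\exp\{k\ell-\tfrac12(e^{2\ell}-1)\chi^2_k\}.
\end{equation}
Here $\Lambda$ is the factor by which a random permutation multiplies the tail probability of a voxel statistic at the height of the maximum. It has mean one. However, all voxels share the same factor, and by Jensen's inequality this makes the test liberal.

The excess can be negligible. Inserting $k=1$ and $\ell=0.43$, the values in the example of Mrkvi\v cka et al.\ (2019), gives about $0.0503$ for $\alpha=0.05$. The limit tends to one, however, as $k$ or $\ell$ increases.

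\section{Multiple testing correction with nuisance regressors}

Consider the GLM
\[
Y(r)=X\beta(r)+Z\gamma(r)+\epsilon(r)\in\mathbb R^s,\qquad r\in I,
\]
with $n=|I|\ge3$ voxels, and put $L=\log n$. The design is fixed. The column space of $Z$ contains the constant vector $\1$ and has dimension $k+1$, with $k\ge1$. The errors form an $s\times n$ matrix $\epsilon$ whose rows correspond to subjects. The null voxels are $I_0=\{r:\beta(r)=0\}$, and we may suppose that $I_0$ is not empty.

Let $H$ be the orthogonal projection on the part of the column space of $Z$ orthogonal to $\1$. Then $M=\mathrm{Id}-\1\1^\top/s-H$ is the residual projection, of rank $d=s-k-1$. Let $P$ be the projection on the column space of $MX$, of rank $1\le q<d$, and put $b^2=\max_iP_{ii}\ge1/s$. The $F$-statistic of a vector $y$ is an increasing function of
\[
T(y)=\sqrt s\,\|Py\|/\|My\|\qquad(0/0=0).
\]
Throughout, $\pi$ is a uniformly distributed permutation matrix independent of $\epsilon$, and $H_\pi=\pi H\pi^\top$. Positive constants $c,C$ may change from line to line.

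\subsection{The $F$-max approach}

Draw independent copies $\pi_1,\dots,\pi_J$ of $\pi$. The Freedman--Lane $F$-max procedure rejects at voxel $r$ if
\[
\frac1{J+1}\Big[1+\sum_{j=1}^J\mathbb I\Big\{\max_{r'\in I}T(\pi_jMY(r'))\ge T(Y(r))\Big\}\Big]\le\alpha,
\]
where $0<\alpha<1$. The FWER is the probability of a rejection in $I_0$. The coefficients outside $I_0$ are arbitrary, so our upper bounds give strong control.

For a matrix $e$ with columns $e(r)$, write $S(e)=\max_{r\in I_0}T(e(r))$. Put
\[
S_0=S(\epsilon),\qquad S_\pi=S(\pi M\epsilon),\qquad p^*=\Pr(S_\pi\ge S_0\mid\epsilon).
\]

\begin{lemma}\label{lem:red}
Let $j_\alpha=\lfloor\alpha(J+1)\rfloor$.
\begin{enumerate}
\item If $\Pr(p^*\le u)\le u+\Delta$ for all $u\in[0,1]$, then $\FW\le\alpha+\Delta$.
\item If $I_0=I$ and $j_\alpha\ge1$, then $\FW=\Pr(p^*<U)\ge1-2\E p^*/\alpha$. Here $U$ is the $j_\alpha$th smallest of $J$ independent uniform variables on $[0,1]$, independent of $\epsilon$.
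\end{enumerate}
\end{lemma}
\begin{proof}
Nothing is rejected if $j_\alpha=0$. Otherwise, since $MY(r)=M\epsilon(r)$ on $I_0$, a false rejection requires that fewer than $j_\alpha$ of the $S_{\pi_j}$ reach $S_0$. This condition is also sufficient when $I_0=I$. Given $\epsilon$, the count is binomial with parameters $J$ and $p^*$, so the condition has probability $\Pr(p^*<U)$. The first claim follows from $\E U=j_\alpha/(J+1)\le\alpha$. The last inequality is Markov's, because $j_\alpha\ge\alpha J/2$.
\end{proof}

\subsection{Permuted quadratic forms}

We need a consequence of the moment formula of Mantel (1967).

\begin{lemma}\label{lem:mantel}
If $s\ge4$ and $A,B$ are symmetric $s\times s$ matrices with $A\1=B\1=0$, then
\[
\E\Big\{\tr(A\pi B\pi^\top)-\frac{\tr A\,\tr B}{s}\Big\}^2
\le C\Big\{\frac{\|A\|_F^2\|B\|_F^2}{s^2}+\frac1s\sum_iA_{ii}^2\sum_iB_{ii}^2\Big\}.
\]
\end{lemma}
\begin{proof}
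The diagonal terms form a linear permutation statistic. It has mean $\tr A\tr B/s$ and variance at most $\sum A_{ii}^2\sum B_{ii}^2/(s-1)$. The sum of the off-diagonal terms has second moment
\[
2A_2B_2/(s)_2+4A_3B_3/(s)_3+A_4B_4/(s)_4.
\]
Here $(s)_j$ is a falling factorial, and $A_2,A_3,A_4$ are the sums of $A_{ij}^2$, $A_{ij}A_{il}$ and $A_{ij}A_{lm}$ over distinct indices, with the same notation for $B$. As $A\1=0$, we have $A_3=\sum A_{ii}^2-A_2$ and $A_4=(\tr A)^2-4A_3-2A_2$. Hence $|A_2|,|A_3|\le\|A\|_F^2$ and $|A_4|\le(s+6)\|A\|_F^2$, which gives the claim.
\end{proof}

\section{Error control for exchangeable errors}

The \emph{standardized version} of a non-constant vector is obtained by centring it and rescaling it to squared length $s$. Let $0<\kappa\le1$. We call an error matrix $e$ \emph{$(\kappa,\tau)$-regular} if $S(e)\le\tau$ and every null column is non-constant, with a standardized version $y$ satisfying
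\[
\text{(A1)}\quad\frac1s\sum_i|y_i|\ge\kappa,\qquad\qquad
\text{(A2)}\quad\sum_iP_{ii}y_i^2\le\frac1\kappa .
\]
Condition (A1) says that the mean absolute deviation is comparable with the standard deviation. Condition (A2) holds automatically if $b^2\le1/(\kappa s)$.

\begin{theorem}\label{thm:main}
There are constants $c,C$, depending only on $\kappa$ and $q$, with the following property. Let the rows of $\epsilon$ be exchangeable, let $b^2L\le c$, and let $\tau\ge\max(1,\E S_0)$. Let $\delta$ be the probability that $\epsilon$ is not $(\kappa,\tau)$-regular. Then, for all $\alpha$ and $J$,
\[
\FW\le\alpha+C\big\{(\tau^2k/s)^{1/4}+\tau b+\delta^{1/2}\big\}.
\]
\end{theorem}

Thus the main term involves the actual height $\tau$ of the null maximum, which is smaller for smoother images.

\begin{proof}
We may assume that $\tau b$ and $\tau^2k/s$ are below any chosen constant, since otherwise the bound is trivial. Then $s$ is large, and $k/s$ and $\tau^2/s$ are small.

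Let $\cO$ be the collection of rows of $\epsilon$ with their order forgotten. Given $\cO$, the matrix $\epsilon$ is a uniformly permuted copy of a fixed matrix. Condition (A1) depends only on $\cO$. In Steps 1--3 we consider values of $\cO$ for which it holds in all null columns; the other values are accounted for by $\delta$. We replace these columns by their standardized versions, which changes neither $S_0$ nor $S_\pi$.

Let $\cX$ be the unit sphere in the range of $P$. Each $x\in\cX$ satisfies $Mx=x$ and $x_i^2\le P_{ii}\le b^2$. Write
\[
D(y)=\|My\|/\sqrt s,\qquad\psi(a)=\min\{\max(a,0),b\}.
\]
Then $D(y)T(y)=\max_{x\in\cX}x^\top y$, and $D(y)\le1$ for standardized $y$.

\medskip\noindent\emph{Step 1: typical orderings.}
Put $\theta=\kappa^2/16$. We claim that there is $c_1>0$ such that, given $\cO$, a null column $y$ satisfies
\begin{align*}
\text{(G1)}\quad&D(y)\ge c_1,\\
\text{(G2)}\quad&\frac1{s^2}\sum_{i,j:\ |y_i|,|y_j|\le1/\theta}\psi\big((x_i-x_j)(y_j-y_i)\big)^2\ge\frac{c_1^2}{s}\quad\text{for all }x\in\cX,
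\end{align*}
except with probabilities at most $Ce^{-cs}$ and $Ce^{-c/b^2}$, respectively.

Call an entry \emph{high} if it lies in $[\theta,1/\theta]$ and \emph{low} if it lies in $[-1/\theta,-\theta]$. By (A1), the positive parts of the $y_i$ have average at least $\kappa/2$. Entries below $\kappa/8$ contribute at most $\kappa/8$ to this average, and so do entries above $8/\kappa$. By the Cauchy--Schwarz inequality, at least $\theta s$ entries are therefore high. Likewise, at least $\theta s$ are low.

To prove (G1), form $m=\lceil\theta s\rceil$ disjoint pairs of a high and a low entry. Swapping each pair independently with probability $1/2$ does not change the law of $y$. Given the positions of the pairs and of the remaining entries,
\[
y=y_0+\sum_{l=1}^m\sigma_la_lv_l .
\]
Here the $\sigma_l$ are independent uniform signs, the $v_l$ are orthonormal and orthogonal to $\1$, and $\sqrt2\theta\le a_l\le\sqrt2/\theta$. The function $f(\sigma)=\|My\|$ is convex and $(\sqrt2/\theta)$-Lipschitz. Also,
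\[
\E f^2\ge2\theta^2\sum_l\|Mv_l\|^2\ge2\theta^2(m-k)\ge\theta^3s .
\]
Talagrand's (1996) inequality for convex Lipschitz functions of independent signs gives $\Pr(|f-\E f|>u)\le Ce^{-cu^2}$. Hence $\E f\ge c\sqrt s$, and (G1) follows.

To prove (G2), first fix $x$ and let $x_0$ be a median of its entries. Since $\|x-x_0\1\|\ge1$, either $(x-x_0\1)_+$ or $(x_0\1-x)_+$ has squared length at least $1/2$. Suppose it is $\omega=(x-x_0\1)_+$; in the other case, reverse the roles of high and low and the inequality $x_j\le x_0$ below. Note that $\omega_i\le2b$.

The entries of a uniformly permuted vector are negatively associated (Joag-Dev and Proschan, 1983), and so are the indicators that they are low, or high. Chernoff's bound therefore applies: a sum $W$ of such variables with values in $[0,a]$ satisfies $\Pr(W\le\E W/2)\le e^{-\E W/(8a)}$. Except with probability $2e^{-c/b^2}$, we obtain
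\[
\sum_{i:\ y_i\text{ low}}\omega_i^2\ge\theta/4,\qquad
\#\{j:x_j\le x_0,\ y_j\text{ high}\}\ge\theta s/4 .
\]
For such $i,j$ with $\omega_i>0$, we have $\psi((x_i-x_j)(y_j-y_i))\ge\theta\omega_i$. The left side of (G2) is then at least $\theta^4/(16s)$. Its square root is a $C/\sqrt s$-Lipschitz function of $x\in\cX$. A union bound over a net of $\cX$, whose size depends only on $\kappa$ and $q$, proves (G2).

Call a matrix \emph{good} if it is regular and all its null columns satisfy (G1) and (G2). Since $L\le c/b^2\le cs$ with $c$ small, a union bound over the voxels gives
\begin{equation}\label{eq:good}
\Pr(\epsilon\text{ not good})\le\delta+Cb^2,\qquad
\Pr(\text{(G1) fails in }I_0\mid\cO)\le C/\sqrt s .
\end{equation}

\medskip\noindent\emph{Step 2: anti-concentration of the maximum.}
We claim that, for $w>0$ and any $t\ge0$ determined by $\cO$,
\begin{equation}\label{eq:anti}
\Pr(\epsilon\text{ good},\ t-w\le S_0\le t\mid\cO)\le C(w+b)\{\tau+\E(S_0\mid\cO)\}.
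\end{equation}
Good matrices have $S_0\le\tau$, so we may take $t\le\tau$. All expectations in this step are conditional on $\cO$. Define
\[
g=\max_{r\in I_0,\,x\in\cX}\{x^\top\epsilon(r)-tD(\epsilon(r))\}.
\]
The event $t-w\le S_0\le t$ implies $-w\le g\le0$. Choose $i,j$ independently and uniformly, swap rows $i$ and $j$, and let $g'$ be the new value of $g$. The pair $(g,g')$ is exchangeable. With $\phi(a)=\min\{(a+w)_+,w+b\}$, it follows that
\begin{equation}\label{eq:pair}
\begin{split}
\E\big[\psi(g'-g)^2\,\mathbb I\{-w\le g\le0\}\big]
&\le\E\big[\{\phi(g')-\phi(g)\}(g'-g)_+\big]\\
&=\E[\phi(g)(g-g')].
\end{split}
\end{equation}
Let $(r,x)$ attain $g$, put $y=\epsilon(r)$, and let $y'$ be this column after the swap. Then
\begin{equation}\label{eq:incr}
g'-g\ge(x_i-x_j)(y_j-y_i)-t\{D(y')-D(y)\}.
\end{equation}
This one inequality controls both sides of \eqref{eq:pair}.

For the right side, note that $\E(y'\mid\epsilon)=(1-2/s)y$. By Jensen's inequality, $\E(\|Hy'\|^2\mid\epsilon)\ge\|Hy\|^2-4$. Since $D(y')^2=1-\|Hy'\|^2/s$, we get
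\[
\E\{D(y')\mid\epsilon\}\le\{D(y)^2+4/s\}^{1/2}\le D(y)+\min\Big\{\frac2{sD(y)},\frac2{\sqrt s}\Big\}.
\]
Also $x^\top y\le S_0$. Thus
\[
\E(g-g'\mid\epsilon)\le\frac{2S_0+C\tau}s+\frac{2\tau}{\sqrt s}\,\mathbb I\{y\text{ fails (G1)}\}.
\]
By $0\le\phi\le w+b$ and \eqref{eq:good}, the right side of \eqref{eq:pair} is at most $C(w+b)\{\tau+\E(S_0\mid\cO)\}/s$.

For the left side, let $\epsilon$ be good. If $|y_i|,|y_j|\le1/\theta$, expanding $\|My'\|^2$ and using (G1) gives
\[
|D(y')-D(y)|\le\frac Cs\{|(My)_i-(My)_j|+1\}.
\]
The right side has root mean square at most $C/s$ over $i,j$. The function $\psi$ is non-decreasing and $1$-Lipschitz. Hence \eqref{eq:incr}, (G2) and the triangle inequality yield
\[
\E\{\psi(g'-g)^2\mid\epsilon\}^{1/2}\ge\frac{c_1}{\sqrt s}-\frac{C\tau}s\ge\frac{c_1}{2\sqrt s}.
\]
Substituting both bounds in \eqref{eq:pair} proves \eqref{eq:anti}.

\medskip\noindent\emph{Step 3: permuting residuals instead of errors.}
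Put $\eta=\pi\epsilon$. By exchangeability, $\eta$ has the law of $\epsilon$ and is independent of $\pi$. Condition on a good $\eta$, and choose $y=\eta(r)$ and $x\in\cX$ with $S(\eta)=x^\top y/D(y)$. The permuted residual at this voxel is
\[
y^*=\pi M\epsilon(r)=y-H_\pi y ,
\]
and $\pi$ is still uniform. Apply Lemma \ref{lem:mantel} to $A=(xy^\top+yx^\top)/2$ and $B=H$. Using (A2), $x^\top y\le\tau$ and $\tau^2k/s\le1$, we get
\[
\E\{(x^\top H_\pi y)^2\mid\eta\}\le Ck/s .
\]
Moreover $D(y^*)^2\le D(y)^2+V$, where $V=(\|H_\pi My\|^2+2\|H_\pi y\|^2)/s$. For centred $v$ we have $\E\|H_\pi v\|^2=k\|v\|^2/(s-1)$, so $\E(V\mid\eta)\le3k/(s-1)$. By (G1),
\[
S_\pi\ge T(y^*)\ge S(\eta)-|x^\top H_\pi y|/c_1-\tau V/c_1^2 .
\]
Set $\rho=(\tau^2k/s)^{1/4}$ and $w=\rho/\tau$. Markov's inequality gives
\begin{equation}\label{eq:stab}
\Pr\{S_\pi<S(\eta)-w\mid\eta\}\le C\Big(\frac k{sw^2}+\frac{\tau k}{sw}\Big)\le C\rho^2 .
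\end{equation}

\medskip\noindent\emph{Step 4: comparison with the exact test.}
Let $Q=\Pr\{S_\pi<S(\pi\epsilon)-w\mid\epsilon\}$ and $\nu=(\E Q)^{1/2}$. Then $\Pr(Q>\nu)\le\nu$. By \eqref{eq:good} and \eqref{eq:stab}, $\nu\le C(\rho+b+\delta^{1/2})$.

Fix $u\ge0$ with $u+\nu<1$. Let $t$ be the largest number with $\Pr(S_0\ge t\mid\cO)>u+\nu$, so that $\Pr(S_0>t\mid\cO)\le u+\nu$. If $Q\le\nu$ and $S_0\le t-w$, then
\[
p^*\ge\Pr\{S(\pi\epsilon)\ge t\mid\epsilon\}-Q>u .
\]
Consequently, by \eqref{eq:good}, \eqref{eq:anti} and $\E S_0\le\tau$,
\[
\Pr(p^*\le u)\le u+2\nu+\Pr(t-w<S_0\le t)\le u+C(\rho+\tau b+\delta^{1/2}).
\]
The last bound is trivial if $u+\nu\ge1$. Lemma \ref{lem:red} completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
The following bounds hold for every nuisance design and every dependence between the voxels.
\begin{enumerate}
\item Let the rows of $\epsilon$ be independent and identically distributed, with mean zero and variances $\sigma(r)^2>0$. Suppose that $\E\exp\{\epsilon_i(r)^2/(K\sigma(r)^2)\}\le2$ for all $r$. Then, with $C=C(K,q)$,
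\[
\FW\le\alpha+C\{(kL/s)^{1/4}+b\sqrt L+1/n\}.
\]
\item Let the rows be exchangeable and $b^2\le K/s$. Let $\delta_0$ be the probability that some null column is constant or violates \textup{(A1)}. Then, with $C=C(K,\kappa,q)$,
\[
\FW\le\alpha+\delta_0+C\{(kL/s)^{1/4}+1/n\}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases we may assume that $kL/s$ and $b^2L$ are small.

In the first case, take $\sigma(r)=1$. H\"older's inequality gives $\E|\epsilon_i(r)|\ge c$. By Bernstein's inequality, except with probability $Ce^{-cs}$, a column has sample variance in $[1/2,2]$, a sample mean as small as we wish, and average absolute value at least $c/2$. Except with probability $Ce^{-c/b^2}$, it also satisfies $\sum_iP_{ii}\epsilon_i(r)^2\le2q$. These facts imply (A1) and (A2) for some $\kappa=\kappa(K,q)$. Finally, $\Pr(\|P\epsilon(r)\|>u)\le Ce^{-cu^2}$.

In the second case, condition on the event that (A1) holds in all null columns. This preserves exchangeability and costs $\delta_0$. Standardize the columns. Then (A2) holds after replacing $\kappa$ by $\min(\kappa,1/K)$. Apply Hoeffding's inequality for negatively associated variables to $x^\top\pi y_+$ and $x^\top\pi y_-$, for $x$ in an orthonormal basis of the range of $P$. Since $b^2\|y\|^2\le K$, we again obtain $\Pr(\|P\epsilon(r)\|>u)\le Ce^{-cu^2}$.

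In either case, (G1) gives $S_0\le C\max_{r\in I_0}\|P\epsilon(r)\|$ except with probability $Cne^{-cs}$, and always $S_0\le\sqrt s$. Theorem \ref{thm:main} therefore applies with $\tau=C\sqrt L$ and $\delta\le C(n^{-2}+b^2)$.
\end{proof}

The term $1/n$ is immaterial in asymptotic statements, because duplicating voxels does not change the procedure.

\section{A designed counterexample}

From now on $s\to\infty$, the level $\alpha$ is fixed, and $k,n,J$ may depend on $s$. The next theorem shows that the first part of Corollary \ref{cor:main} has the correct threshold.

\begin{theorem}\label{thm:sharp}
Suppose that $k\le s/2$, $L=o(s)$, $kL/s\to\infty$ and $\alpha(J+1)\ge1$. Let all voxels be null and all errors be independent uniform signs. There are designs with $q=1$ and $b^2L\to0$ for which $\FW\to1$.
\end{theorem}
\begin{proof}
Choose an even $m$ such that $m/L\to\infty$, $m=o(s)$ and
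\[
v=kL^2/(sm)\to\infty .
\]
Let $Z$ consist of the intercept and the indicators of the first $k$ subjects. Thus $M$ sets the first $k$ coordinates to zero and centres the other $N=s-k$. Let $X=x$ equal $\pm m^{-1/2}$ on $m$ of these $N$ coordinates, with equally many of each sign, and zero elsewhere. Then $b^2=1/m$.

Let $B_m(y)$ be the probability that a sum of $m$ independent signs is at least $y$. Put $\Psi(a)=\sum_{j\ge1}a^{2j}/\{2j(2j-1)\}$. Stirling's formula gives the standard estimate
\begin{equation}\label{eq:bin}
B_m(y)\asymp\frac{\sqrt m}{y}\,e^{-m\Psi(y/m)},\qquad\sqrt m\le y\le m/2 .
\end{equation}
Considering $u\le y/2$ and $u>y/2$ separately, we deduce that
\begin{equation}\label{eq:haz}
B_m(y-u)\le CB_m(y)e^{Cuy/m},\qquad u\ge0,\quad 2\sqrt m\le y\le m/2 .
\end{equation}

Put $\lambda=\exp\{\min(\sqrt v,\sqrt L)\}$, and define $t$ by $nt^{-1}e^{-m\Psi(t/\sqrt m)}=\lambda$. Then $t^2\sim2L$. Since $\|M\epsilon(r)\|^2\le N$, estimate \eqref{eq:bin} gives
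\[
\Pr(S_0<t\sqrt{s/N})\le e^{-c\lambda}\to0 .
\]
By Lemma \ref{lem:red}, it suffices to prove that $\Pr(S_\pi\ge t\sqrt{s/N})\to0$.

Let $\cA$ be the set of positions beyond the first $k$ to which $\pi$ moves an entry from beyond the first $k$. Put
\[
N'=|\cA|,\qquad m'=|\cA\cap\operatorname{supp}x|,\qquad\Delta=\sqrt m\sum_{i\in\cA}x_i .
\]
With $\rho=\{k/(sm)\}^{1/2}=o(k/s)$, hypergeometric means and variances give
\begin{equation}\label{eq:hyp}
\frac{m'}m=1-\frac ks+O_P(\rho),\qquad\frac{N'}N=1-\frac ks+O_P(\rho),\qquad\E\Delta^2\le m .
\end{equation}
In particular, with probability tending to one, $|\Delta|\le\sqrt s$, $N'\ge s/8$ and $m/4\le m'\le m\{1-k/(2s)\}$. Condition on such a $\pi$.

Consider one voxel. Let $\bar\epsilon$ be the average of its last $N$ errors, and let $\bar\epsilon'$ be the average of the errors moved into $\cA$. Put $V=\max(|\bar\epsilon|,|\bar\epsilon'|)$. Then
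\[
\sqrt m\,x^\top\pi M\epsilon(r)=W-\Delta\bar\epsilon,\qquad
\|M\pi M\epsilon(r)\|^2\ge N'(1-V^2),
\]
where $W=\sqrt m\sum_{i\in\cA}x_i(\pi\epsilon(r))_i$ is a sum of $m'$ independent signs. The second relation follows by keeping only the positions in $\cA$ and centring them optimally. Hence $T(\pi M\epsilon(r))\ge t\sqrt{s/N}$ implies
\begin{equation}\label{eq:exc}
|W|\ge y-\sqrt s\,V-yV^2,\qquad y=t\sqrt{mN'/N}.
\end{equation}

Given $W$, the $m'$ signs in $W$ are uniformly permuted. The sum of the corresponding errors thus has conditional mean $\Delta W/m'$, at most $\sqrt s$ in absolute value. The remaining errors are independent of these. Hoeffding's (1963) inequalities give $\Pr(V\ge j/\sqrt s\mid W)\le Ce^{-cj^2}$. Split \eqref{eq:exc} according to $j-1\le\sqrt sV<j$ and apply \eqref{eq:haz}. Its conditional probability is at most
\[
CB_{m'}(y)\sum_{j\ge1}\exp\Big\{C\frac y{m'}\Big(j+\frac{yj^2}s\Big)-c(j-1)^2\Big\}\le CB_{m'}(y),
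\]
because $y/m'\to0$ and $y^2/(m's)\to0$.

By \eqref{eq:hyp}, $t'=y/\sqrt{m'}=t\{1+O_P(\rho)\}$. All coefficients of $\Psi$ are positive, and $L\rho=\sqrt v$. Therefore, with probability tending to one,
\begin{align*}
m'\Psi(t'/\sqrt{m'})&\ge m\Psi(t'/\sqrt m)+\frac{t'^4}{12}\Big(\frac1{m'}-\frac1m\Big)\\
&\ge m\Psi(t/\sqrt m)-O_P(\sqrt v)+cv .
\end{align*}
It follows that $nB_{m'}(y)\le C\lambda\exp\{-cv+O_P(\sqrt v)\}\to0$ in probability. A union bound over the voxels finishes the proof.
\end{proof}

\section{Gaussian errors}

In this section the rows of $\epsilon$ are independent copies of a centred Gaussian image, and $k=o(s)$. We take $q=1$, write $P=xx^\top$, and assume the balance condition
\[
\sum_ix_i^4\le K/s
\]
for a fixed $K$. The nuisance design is otherwise arbitrary. Let $\cM$ be the range of $M$, and put $\xi=x^\top H_\pi x$ and $\zeta=\tr(HH_\pi)$. Lemma \ref{lem:mantel} gives
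\begin{equation}\label{eq:mom}
\xi=\frac ks+O_P\Big(\frac{\sqrt k}s\Big),\qquad
\zeta=\frac{k^2}s+O_P\Big(\frac k{\sqrt s}\Big),\qquad
\|HH_\pi x\|^2=o_P\Big(\frac ks\Big).
\end{equation}
For the last relation, apply the lemma to $h^\top H_\pi x$ and sum over an orthonormal basis of vectors $h$ in the range of $H$. This bounds $\E\|HH_\pi x\|^2$ by $C(k/s)(k/s+\sum_iH_{ii}x_i^2)$, and $\sum_iH_{ii}x_i^2\le(Kk/s)^{1/2}\to0$.

For an independent copy $\pi'$ of $\pi$, we also have
\begin{equation}\label{eq:two}
\E(x^\top\pi M\pi'^\top x)^2=d/(s-1)^2\to0 .
\end{equation}

\subsection{Control below the threshold}

\begin{theorem}\label{thm:gvalid}
If $\sqrt k\,L/s\to0$, then $\limsup\FW\le\alpha$ for every sequence of spatial covariances.
\end{theorem}
\begin{proof}
Discard the columns with zero variance. For $r\in I_0$ put $u(r)=M\epsilon(r)/\|M\epsilon(r)\|$, and let $\Gamma$ be the Gram matrix of these vectors. Given $\Gamma$, they arise from a fixed family by a uniformly random orthogonal transformation of $\cM$. For unit $\theta\in\cM$ define
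\[
f(\theta)=\sqrt s\max_{r\in I_0}|\theta^\top u(r)|.
\]
Given $\Gamma$, each $f(\theta)$ has the law of $S_0=f(x)$. The bound for spherical caps gives $\Pr\{f(\theta)>t\mid\Gamma\}\le2ne^{-dt^2/(2s)}$. Put $\theta_\pi=M\pi^\top x/\sqrt{1-\xi}$, with any unit vector of $\cM$ when $\xi=1$.

\medskip\noindent\emph{Comparison.}
Let $B=M\pi^\top H\pi M$. It satisfies $0\le B\le\mathrm{Id}$ and $\tr B=k-\zeta$. For unit $u\in\cM$,
\[
T(\pi u)=\sqrt s\,|\theta_\pi^\top u|\,\{(1-\xi)/(1-u^\top Bu)\}^{1/2}.
\]
Take the vector $u=u(r)$ attaining $f(\theta_\pi)$, and write $u=a\theta_\pi+\sqrt{1-a^2}\,\omega$. Here $a^2=O_P(L/s)$. Given $\pi$, $\Gamma$ and all the $\theta_\pi^\top u(r)$, the vector $\omega$ is uniform on the unit sphere of $\cM\cap\theta_\pi^\perp$. By \eqref{eq:mom},
\[
\|B\theta_\pi\|^2\le\theta_\pi^\top B\theta_\pi=\|HH_\pi x\|^2/(1-\xi)=o_P(k/s).
\]
Hence $\theta_\pi^\top B\omega=O_P(\sqrt k/s)$. The variable $\omega^\top B\omega$ has conditional mean $(k-\zeta-\theta_\pi^\top B\theta_\pi)/(d-1)$ and conditional variance at most $2k/(d-1)^2$. So it equals $k/s+O_P(\sqrt k/s)$. As $kL/s^2=o(\sqrt k/s)$, the same is true of $u^\top Bu$. Thus $S_\pi\ge f(\theta_\pi)-O_P(\sqrt{kL}/s)$, and there is a deterministic $w=o(L^{-1/2})$ with
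\begin{equation}\label{eq:gcomp}
\Pr\{S_\pi<f(\theta_\pi)-w\}\to0 .
\end{equation}

\noindent\emph{Concentration.}
Let $t$ depend on $\Gamma$ only. The indicator of $f(\theta)\ge t$ is even in $\theta$, so its expansion in spherical harmonics has only even degrees. By the Funk--Hecke formula and Laplace's integral (M\"uller, 1966), a harmonic of degree $l$ has correlation $\E(\rho+\mathrm i\sqrt{1-\rho^2}\,\omega_1)^l$ between two uniformly rotated points with inner product $\rho$. Here $\omega_1$ is a coordinate of a uniform unit vector in $\mathbb R^{d-1}$. For $l\ge2$ this correlation is at most $\rho^2+1/(d-1)$ in absolute value. Using two independent permutations, as in Hoeffding (1952), and then \eqref{eq:two}, we obtain
\begin{equation}\label{eq:gconc}
\E\big[\Pr\{f(\theta_\pi)\ge t\mid\epsilon\}-\Pr(S_0\ge t\mid\Gamma)\big]^2\le\E(\theta_\pi^\top\theta_{\pi'})^2+\frac1{d-1}\to0 .
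\end{equation}

\noindent\emph{Anti-concentration.}
Given $\Gamma$, the variable $S_0/\sqrt s$ is the cosine of the distance from a uniform point on the sphere to the nearest member of a fixed symmetric finite set. Each Voronoi cell of this set is star-shaped about its centre. Polar coordinates therefore show that $S_0/\sqrt s$ has a density $(1-z^2)^{(d-3)/2}A(z)$ on $[0,1]$ with $A$ non-decreasing. For $z\le1/2$, this density stays above a constant multiple of its value at $z$ on an interval of length $1/(sz+\sqrt s)$. As it integrates to one, the conditional density of $S_0$ at $t\le\sqrt s/2$ is at most $C(1+t)$.

Now fix $u\ge0$ and $\nu>0$ with $u+\nu<1$. Choose $t$ with $\Pr(S_0\ge t\mid\Gamma)=u+\nu$; then $t=O(\sqrt L)$. By \eqref{eq:gcomp} and \eqref{eq:gconc}, $\Pr(p^*\le u,\ S_0\le t-w)\to0$. The density bound gives $\Pr(S_0>t-w)\le u+\nu+o(1)$. Hence $\limsup\Pr(p^*\le u)\le u$. By monotonicity the bound is uniform in $u$, and Lemma \ref{lem:red} applies.
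\end{proof}

\subsection{Loss of control at and above the threshold}

\begin{theorem}\label{thm:gfail}
Let all voxels be null and all errors be independent standard normal variables. Assume $L=O(s)$ and $\alpha(J+1)\ge1$.
\begin{enumerate}
\item If $\sqrt k\,L/s\to\infty$, then $\FW\to1$.
\item If $k$ is fixed, $L/s\to\ell\in(0,\infty)$, $\max_iH_{ii}\to0$ and $J\to\infty$, then $\FW\to1-e^{-\lambda_*}$, with $\lambda_*$ given by \eqref{eq:limit}. This limit exceeds $\alpha$ and is at least $1-\exp\{-\alpha^2(\cosh\ell)^k\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $z>0$ put $t(z)=\{sz/(1+z)\}^{1/2}$. Define the tail probabilities of a single voxel by
\[
G=\Pr\{T(\epsilon(r))>t(z)\},\qquad G_\pi=\Pr\{T(\pi M\epsilon(r))>t(z)\mid\pi\}.
\]
Let $g$ be standard normal and $W$ standard Cauchy. Craig's (1991) formula states that $\Pr(g^2>y)=\E e^{-y(1+W^2)/2}$ for $y\ge0$. It gives $G=\mathcal G(z,d-1)$, where
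\begin{equation}\label{eq:craig}
\mathcal G(z,\nu):=\E\{1+z(1+W^2)\}^{-\nu/2}\sim c_0\Big(\frac{1+z}{\nu z}\Big)^{1/2}(1+z)^{-\nu/2}.
\end{equation}
The asymptotic relation holds for bounded $z$ with $\nu z\to\infty$, and $c_0$ is an absolute constant.

Choose $z$ so that $nG=\lambda$. In part 1 take $\log\lambda=\min(\sqrt kL/s,\sqrt L)$, and in part 2 take any fixed $\lambda>0$. Then $z$ is bounded, $\log(1+z)\sim2L/s$, and
\begin{equation}\label{eq:obs}
\Pr\{S_0>t(z)\}=1-e^{-\lambda}+o(1).
\end{equation}

\noindent\emph{The tail after permutation.}
On $\cM$, the vector $M\pi M\epsilon(r)$ has covariance $\Sigma=\mathrm{Id}-R$, where $R=MH_\pi M$. Here $R$ has rank at most $k$ and trace $k-\zeta$, and $x^\top Rx=\xi$. Thus $G_\pi$ is the probability that the standard Gaussian quadratic form with matrix
\[
Q=(1+z)\Sigma^{1/2}xx^\top\Sigma^{1/2}-z\Sigma
\]
is positive. This matrix has at most one positive eigenvalue $\mu$, characterized by
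\[
(1+z)\,x^\top\Sigma(\mu+z\Sigma)^{-1}x=1 .
\]
We use the identity
\[
(\mu+z)\Sigma(\mu+z\Sigma)^{-1}=\Sigma+z\Sigma R(\mu+z\Sigma)^{-1}.
\]
It shows that a root $\mu\ge1-(1+z)\xi$ exists whenever this lower bound is positive, which happens with probability tending to one. It also shows that
\[
\mu=1-(1+z)\xi',\qquad\xi'=\xi-ze,\qquad e=x^\top\Sigma R(\mu+z\Sigma)^{-1}x .
\]
By \eqref{eq:mom},
\[
0\le e\le x^\top\Sigma Rx/\mu=\|HH_\pi x\|^2/\mu=o_P(k/s).
\]

The other eigenvalues of $Q$ are $-za_1,\dots,-za_{d-1}$ with $a_i\in[0,1]$. Since $Q+z\,\mathrm{Id}$ has rank at most $k+1$, at most $k$ of the $a_i$ differ from one. Computing the trace of $Q$ gives
\[
\nu:=\sum_ia_i=d-1-k+\zeta+(1+z)e .
\]
By Craig's formula and the inequality $1+ay\ge(1+y)^a$ for $a\in[0,1]$,
\begin{equation}\label{eq:Gpi}
G_\pi=\E_W\prod_i\{1+a_iz(1+W^2)/\mu\}^{-1/2}\le\mathcal G(z/\mu,\nu).
\end{equation}
We have $\mu\to1$ and $\nu/d\to1$ in probability, and
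\begin{equation}\label{eq:id}
1+z/\mu=(1+z)\big/\{1-z\xi'/(1-\xi')\}.
\end{equation}
Combining \eqref{eq:craig}, \eqref{eq:Gpi} and \eqref{eq:id} yields
\begin{equation}\label{eq:ratio}
2\log(G_\pi/G)\le(k-\zeta)\log(1+z)-\frac{\nu z\xi'}{1-\xi'}+o_P(1).
\end{equation}

\noindent\emph{Part 1.}
By \eqref{eq:mom},
\begin{gather*}
k-\zeta=k(1-k/s)+O_P(\sqrt k),\qquad\nu=s(1-k/s)^2+O_P(\sqrt k),\\
\frac{\xi'}{1-\xi'}=\frac k{s-k}+O_P\Big(\frac{\sqrt k}s\Big)+o_P\Big(\frac{zk}s\Big).
\end{gather*}
The right side of \eqref{eq:ratio} is therefore
\[
k(1-k/s)\{\log(1+z)-z\}+O_P(z\sqrt k)+o_P(kz^2)+o_P(1).
\]
Now $\log(1+z)-z\le-cz^2$, while $z\sqrt k\to\infty$ and $\log\lambda=O(z\sqrt k)$. Hence $nG_\pi=\lambda G_\pi/G\to0$ in probability, so $\Pr\{S_\pi>t(z)\}\to0$. Since $\lambda\to\infty$, \eqref{eq:obs} gives $\E p^*\to0$. Lemma \ref{lem:red} proves part 1.

\medskip\noindent\emph{Part 2.}
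Here $z\to e^{2\ell}-1$. Apart from $d-1-k$ weights $a_i$ equal to one, there are $k$ weights whose sum is $\zeta+(1+z)e=o_P(1)$. The range $|W|>1$ is negligible in \eqref{eq:Gpi}, so
\[
G_\pi=\{1+o_P(1)\}\,\mathcal G(z/\mu,d-1-k).
\]
By \eqref{eq:craig} and \eqref{eq:id},
\[
2\log(G_\pi/G)=k\log(1+z)-zs\xi+o_P(1).
\]
Let $h$ be a unit vector in the range of $H$. The combinatorial central limit theorem of Bolthausen (1984) bounds the Kolmogorov distance of $\sqrt{s-1}\,x^\top\pi h$ from the standard normal law by
\[
C\sqrt s\sum_i|x_i|^3\sum_i|h_i|^3\le C(K\max_iH_{ii})^{1/2}\to0 .
\]
By the Cram\'er--Wold device, $s\xi\to\chi^2_k$ in distribution. Hence $G_\pi/G\to\Lambda$ in distribution, and
\[
\Pr\{S_\pi\le t(z)\}=\E(1-G_\pi)^n\to\E e^{-\lambda\Lambda}.
\]

We next show that the same limit holds conditionally on $\epsilon$. Given two independent permutations, let $G_{\pi\pi'}$ be the probability that one voxel exceeds $t(z)$ under both. Put $u=M\epsilon(r)$. Project $u$ on the part of $\cM$ orthogonal to $\pi^\top x$, $\pi'^\top x$ and the columns of $\pi^\top Z$ and $\pi'^\top Z$. The squared length $V$ of this projection is chi-squared with at least $d-2k-2$ degrees of freedom. It is independent of $(x^\top\pi u,x^\top\pi'u)$, and it is a lower bound for both residual sums of squares. A joint exceedance thus implies
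\[
(x^\top\pi u)^2+(x^\top\pi'u)^2>2zV .
\]
By \eqref{eq:two}, the covariance matrix of this pair has eigenvalues at most $1+o_P(1)$. Therefore $G_{\pi\pi'}\le\{1+2z+o_P(1)\}^{-(d-2k-2)/2}$. As $n=(1+z)^{s/2+o(s)}$, we get $nG_{\pi\pi'}\to0$ in probability, and
\[
\Pr\{S_\pi\le t(z),\ S_{\pi'}\le t(z)\}=\E(1-G_\pi-G_{\pi'}+G_{\pi\pi'})^n\to(\E e^{-\lambda\Lambda})^2 .
\]
Thus $\Pr\{S_\pi>t(z)\mid\epsilon\}\to1-\E e^{-\lambda\Lambda}$ in probability.

This limit is below $\alpha$ for $\lambda<\lambda_*$ and above $\alpha$ for $\lambda>\lambda_*$. In Lemma \ref{lem:red} we have $U\to\alpha$ in probability. Letting $\lambda$ approach $\lambda_*$ from both sides in \eqref{eq:obs} gives $\FW\to1-e^{-\lambda_*}$.

Finally, $\Lambda$ is non-constant with mean one, so Jensen's inequality gives $e^{-\lambda_*}<1-\alpha$. Since $1-e^{-y}\le\sqrt y$, we also have $\alpha\le\sqrt{\lambda_*}\,\E\sqrt\Lambda=\sqrt{\lambda_*}(\cosh\ell)^{-k/2}$.
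\end{proof}

\section{Discussion}

Table \ref{tab:sum} summarizes the two thresholds. They arise in different ways. In Section 4, fitting the nuisance regressors changes the shape of the error distribution, and the permuted statistics acquire lighter tails. For Gaussian errors the residuals remain Gaussian. What matters there is the random overlap between the permuted nuisance space and the tested regressor. It is shared by all voxels and therefore does not average out over the image.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Errors & Tested regressor & Control & $\FW\to1$\\
\hline
Sub-Gaussian & $b^2L\to0$ & $kL/s\to0$ & $kL/s\to\infty$, some $X,Z$\\
Gaussian & $\sum x_i^4=O(1/s)$ & $\sqrt kL/s\to0$ & $\sqrt kL/s\to\infty$, all $X,Z$\\
\hline
\end{tabular}
\caption{Thresholds for the Freedman--Lane $F$-max procedure, under the side conditions of the theorems. Control holds for any spatial dependence. Failure occurs already for independent voxels.}\label{tab:sum}
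\end{table}

The restriction $L=O(s)$ in Theorem \ref{thm:gfail} is harmless when the spatial covariance is arbitrary, since larger images can be formed by duplicating voxels. In particular, take fixed $k$, the designs of part 2 of that theorem, and $J\to\infty$. Then asymptotic control over all Gaussian images holds if and only if $\log n=o(s)$.

The results have limitations. The constants in Theorem \ref{thm:main} are not numerical, so the theorem identifies the relevant scale but does not certify the level for a particular small study. The counterexample in Section 4 uses single-subject indicators and a tested regressor supported on a small fraction of the subjects. For balanced designs with non-Gaussian errors and growing $k$, we have not located the threshold between the two scales. We have also treated only the maximum statistic. The $p$-min, extreme rank length, continuous rank and area corrections discussed by Mrkvi\v cka et al.\ (2019) require a separate analysis.

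\section{Conclusions}

The validity of the Freedman--Lane $F$-max procedure depends jointly on the numbers of subjects, nuisance regressors and voxels.
\begin{itemize}
\item If $k\log n$ is small compared with $s$, and the tested regressors have leverage small compared with $1/\log n$, the procedure keeps its level approximately for a broad class of errors. Neither the error distribution nor its spatial correlation needs to be homogeneous.
\item If $k\log n$ is large compared with $s$, no guarantee holds over that class, even for independent bounded errors.
\item If $\sqrt k\log n$ is large compared with $s$, even Gaussian white noise makes the procedure fail. A method with a finite-sample guarantee is then preferable, such as that of Huh and Jhun (2001) when the errors are Gaussian.
\end{itemize}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

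Anderson, M.J., Robinson, J., 2001. Permutation tests for linear models. Aust.\ N.\ Z.\ J.\ Stat.\ 43.

arXiv:2612.24214, 2026. Intrinsic geometry for Gaussian anti-concentration, bootstrap and approximations. Preprint.

Bolthausen, E., 1984. An estimate of the remainder in a combinatorial central limit theorem. Z.\ Wahrsch.\ Verw.\ Gebiete 66.

Chen, L.H.Y., Fang, X., 2015. On the error bound in a combinatorial central limit theorem. Bernoulli 21.

Chernozhukov, V., Chetverikov, D., Kato, K., 2015. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. Probab.\ Theory Related Fields 162.

Chernozhukov, V., Chetverikov, D., Kato, K., Koike, Y., 2022. Improved central limit theorem and bootstrap approximations in high dimensions. Ann.\ Statist.\ 50.

Craig, J.W., 1991. A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. Proc.\ IEEE MILCOM.

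Davenport, S., Thirion, B., Neuvial, P., 2022. FDP control in multivariate linear models using the bootstrap. arXiv:2208.13724.

DiCiccio, C.J., Romano, J.P., 2017. Robust permutation tests for correlation and regression coefficients. J.\ Amer.\ Statist.\ Assoc.\ 112.

Freedman, D., Lane, D., 1983. A nonstochastic interpretation of reported significance levels. J.\ Bus.\ Econom.\ Statist.\ 1.

Guan, L., 2024. A conformal test of linear models via permutation-augmented regressions. Ann.\ Statist.\ 52.

Hoeffding, W., 1952. The large-sample power of tests based on permutations of observations. Ann.\ Math.\ Statist.\ 23.

Hoeffding, W., 1963. Probability inequalities for sums of bounded random variables. J.\ Amer.\ Statist.\ Assoc.\ 58.

Huh, M.-H., Jhun, M., 2001. Random permutation testing in multiple linear regression. Comm.\ Statist.\ Theory Methods 30.

Joag-Dev, K., Proschan, F., 1983. Negative association of random variables with applications. Ann.\ Statist.\ 11.

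Lei, L., Bickel, P.J., 2021. An assumption-free exact test for fixed-design linear models with exchangeable errors. Biometrika 108.

Mantel, N., 1967. The detection of disease clustering and a generalized regression approach. Cancer Res.\ 27.

Mrkvi\v cka, T., Myllym\"aki, M., Kuronen, M., Narisetty, N.N., 2019. New methods for multiple testing in permutation inference for the general linear model. arXiv:1906.09004.

M\"uller, C., 1966. Spherical Harmonics. Lecture Notes in Math.\ 17, Springer.

Nazarov, F., 2003. On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. Lecture Notes in Math.\ 1807, Springer.

O'Donnell, R., Servedio, R.A., Tan, L.-Y., 2022. Fooling polytopes. J.\ ACM 69.

Talagrand, M., 1996. A new look at independence. Ann.\ Probab.\ 24.

Wen, K., Wang, T., Wang, Y., 2025. Residual permutation test for regression coefficient testing. Ann.\ Statist.\ 53.

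Westfall, P.H., Young, S.S., 1993. Resampling-Based Multiple Testing. Wiley.

Winkler, A.M., Ridgway, G.R., Webster, M.A., Smith, S.M., Nichols, T.E., 2014. Permutation inference for the general linear model. NeuroImage 92.

\endgroup
\end{document}
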